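# Log-Concavity and the Exact Lower Tail of the Poisson–Voronoi Cell Volume, with Application to Cell Load

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume of the typical Poisson–Voronoi cell determines the load of a base station in a Poisson cellular network. Its distribution is unknown in dimensions $d\ge2$, and it is normally replaced by a fitted Gamma law. That replacement presumes a log-concave distribution and a particular power law at small volumes. In this paper, we examine both presumptions without any approximation. First, we prove that the survival function of the volume is log-concave in every dimension, so the hazard rate is nondecreasing. The same holds for the cell serving a typical user and for the load. We also prove that the density is not log-concave when $d\ge100$. Then, we show that the probability of a volume at most $t$ is asymptotic to $C_dt^{d+1}$ as $t\to0$. We obtain $C_d$ in closed form and identify the limit shape of small cells. In the plane, $C_2=8\pi^2/45$. Finally, we compare these results with the Gamma fits. With $\mu$ users per base station, the planar idle probability is asymptotic to $(16\pi^2/15)\mu^{-3}$, whereas the standard fit predicts the order $\mu^{-3.5}$.

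**Keywords:** Poisson–Voronoi tessellation, cell load, idle probability, log-concavity, increasing hazard rate, stochastic geometry.

## I. Introduction

When base stations (BSs) form a Poisson point process and each user joins the nearest BS, the coverage regions form a Poisson–Voronoi tessellation [1]. The volume of a cell then governs how many users share a BS and how likely the BS is to be idle. The distribution of this volume has been studied for over sixty years, beginning with its moments [2], but it has no known closed form for $d\ge2$.

Applications therefore rely on fits. Kiang [3] proposed a Gamma law with shape $2d$. Later simulations led to generalized Gamma laws [4], [5] and to a Gamma law with shape $(3d+1)/2$ [6]. The planar shape $3.5$ underlies widely used formulas for load and rate [7], [8]. These fits are log-concave, and each one fixes an exponent at the origin. Agreement with a histogram cannot establish either property.

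Rigorous work has addressed other aspects of the distribution. Estimates and integral formulas for the planar cell are given in [9], [10]. Large cells and the exponential rate of the upper tail are treated in [11], [12], and the variance in high dimensions in [13]. Log-concavity is known for the position of a uniform point of the zero cell relative to its nucleus [14], but this says nothing about the law of the volume.

For small cells, the closest results are those of Calka and Chenavier [15] and Bonnet [16]; see also [17]. In [15], the Voronoi cell of least circumradius is shown to be asymptotically a simplex. A small volume does not force a small circumradius, so this result does not control flat or needle-shaped cells. In [16], small cells of Poisson *hyperplane* tessellations are shown to be simplices by comparison with the inradius. That comparison is too weak for Voronoi cells, where two close neighbors suffice to make a cell thin. To our knowledge, neither the monotonicity of the hazard rate nor the exact lower tail of the Voronoi cell volume has been established for any $d\ge2$.

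In this paper, we obtain both in every dimension. First, we round the directions of the BSs to a finite set. The cell volume then becomes a concave function of independent exponential variables, and Prékopa's theorem [18] gives a log-concave survival function. We show that this cannot be strengthened to a log-concave density in all dimensions. Next, we bound the volume from below by a product of nearest-neighbor distances. This excludes degenerate cells and reduces the lower tail to an integral over simplices, which we evaluate exactly. Finally, we compare the results with the Gamma fits. We do not determine the full distribution, and we do not decide whether the density is unimodal, or whether it is log-concave for $2\le d<100$.

## II. System Model

### A. Poisson–Voronoi Network

The BSs form a homogeneous Poisson point process $\Phi$ in $\mathbb R^d$. By scaling, we take its intensity to be $1$. The *typical cell* is the cell of an additional BS placed at the origin:

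$$
Z=\{y:\ \langle y,x\rangle\le |x|^2/2\ \text{ for all }x\in\Phi\}. \tag{1}
$$

It is almost surely a bounded polytope with the origin in its interior. Let $\kappa_d$ be the volume of the unit ball, and let $\sigma$ be the uniform probability measure on the unit sphere. Since $\Pr(y\in Z)=e^{-\kappa_d|y|^d}$, the volume $V=\operatorname{vol}(Z)$ has mean $1$.

The *tagged cell* $Z_0$ is the cell containing a typical user. Up to translation, its law is that of $Z$ weighted by $V$ [19, Section 10.4].

### B. Cell Size and Load

We write $F(t)=\Pr(V\le t)$ and $\bar F(t)=1-F(t)$. The users form an independent Poisson process of intensity $\mu$. Given the cells, the load $L$ of the typical BS is Poisson with mean $\mu V$. The number $L_0$ of other users in the tagged cell is Poisson with mean $\mu\operatorname{vol}(Z_0)$. The *idle probability* is $\Pr(L=0)=\mathrm E[e^{-\mu V}]$.

Our first result covers more than the volume. We call $\Sigma$ a *concave size functional* if it is a positive, continuous, translation-invariant and inclusion-increasing function of convex bodies such that, for $s>0$ and $0\le\lambda\le1$,

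$$
\Sigma(sK)=s^d\,\Sigma(K),\qquad 
\Sigma\big((1-\lambda)K+\lambda K'\big)^{1/d}\ge(1-\lambda)\Sigma(K)^{1/d}+\lambda\Sigma(K')^{1/d}. \tag{2}
$$

By the general Brunn–Minkowski theorem [20, Section 7.4], the power $V_j^{d/j}$ of each intrinsic volume $V_j$, $1\le j\le d$, is such a functional. Examples are the volume and, in the plane, the squared perimeter.

## III. Log-Concavity Analysis of the Cell Size

In this section, we first approximate the typical cell by a polytope with fixed normal directions. Then, we prove that the survival function is log-concave. Finally, we show that the density is not log-concave in high dimensions.

### A. Cell with Rounded Directions

Fix $\delta\in(0,1/2)$. Partition the unit sphere into Borel sets $A_1,\dots,A_m$ of positive measure and diameter at most $\delta$, and choose $u_j\in A_j$. For $v\in(0,\infty)^m$, define

$$
K(v)=\{y:\ \langle y,u_j\rangle\le v_j^{1/d}/2,\ \ j=1,\dots,m\}. \tag{3}
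$$

Every unit vector is within $\delta$ of some $u_j$, so $K(v)$ is bounded. Let

$$
\xi_j=\min\{|x|^d:\ x\in\Phi,\ x/|x|\in A_j\}.
$$

The $\xi_j$ are independent and exponential, with rates $\kappa_d\sigma(A_j)$. We set $Z_\delta=K(\xi)$.

**Lemma 1.** Let $\Sigma$ be a concave size functional. Then: i) $\Sigma(Z_\delta)\to\Sigma(Z)$ almost surely as $\delta\to0$; ii) the function $v\mapsto\Sigma(K(v))$ is concave on $(0,\infty)^m$.

*Proof:* See Appendix A. ∎

Conditioning on the random directions of the BSs would produce a mixture, and mixtures do not preserve log-concavity. Rounding avoids this, because the directions $u_j$ are deterministic.

### B. Survival Function

Based on Lemma 1, we have the first main result.

**Theorem 1.** For every $d\ge1$ and every concave size functional $\Sigma$, the functions

$$
t\mapsto\Pr(\Sigma(Z)>t)\qquad\text{and}\qquad t\mapsto\Pr(\Sigma(Z_0)>t)
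$$

are log-concave on $\mathbb R$. In particular, $\bar F$ is log-concave.

*Proof:* See Appendix B. ∎

Theorem 1 is not asymptotic. It holds at every threshold, and it yields the following description of the hazard rate.

**Corollary 1.** The volume $V$ has a density $f=h\bar F$. The hazard rate $h$ is nondecreasing, and $h(t)\to2^d$ as $t\to\infty$.

*Proof:* We use the known limit $t^{-1}\ln\bar F(t)\to-2^d$ as $t\to\infty$, which is the Poisson–Voronoi volume case of [12, Theorem 2]. The function $\Lambda=-\ln\bar F$ is therefore finite. It is convex by Theorem 1, and it vanishes on $(-\infty,0]$. Hence it is locally Lipschitz, and its right derivative $h$ is nondecreasing. The limit of $h$ equals that of $\Lambda(t)/t$. ∎

The property also passes to the load.

**Corollary 2.** For every $\mu>0$, the sequences $\Pr(L\ge n)$ and $\Pr(L_0\ge n)$, $n\ge0$, are log-concave.

*Proof:* See Appendix B. ∎

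Thus, the more users a cell is known to contain, the less likely it is to contain at least one more.

### C. Density in High Dimensions

A log-concave density would make both $F$ and $\bar F$ log-concave. We now show that $F$ fails to be log-concave when $d$ is large. Define

$$
\varepsilon_d=\sqrt{4\pi d}\,\Big(\frac{4}{3\sqrt3}\Big)^{(d-1)/2}.
$$

**Lemma 2.** For every $d$, $\operatorname{Var}(V)\le\varepsilon_d^2$.

**Lemma 3.** For $d\ge100$, $F(3/4)\ge(5d)^{-d}/800$.

*Proof of Lemmas 2 and 3:* See Appendix C. ∎

The exponential rate in Lemma 2 is due to Alishahi and Sharifitabar [13]. We include a short proof because we need an explicit constant. Combining the two lemmas with Theorem 1, we obtain the following result.

**Theorem 2.** i) For every $d$ and every $x\ge2\varepsilon_d$,

$$
\Pr(V>1+x)\le2^{-x/(2\varepsilon_d)}. \tag{4}
$$

ii) For $d\ge100$, the function $F$ is not log-concave. Consequently, $V$ has no log-concave density.

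*Proof:* See Appendix D. ∎

Theorem 2 and Lemma 3 show that the two tails behave very differently. The probability that $V>5/4$ is doubly exponentially small in $d$. The probability that $V\le3/4$ is at least $e^{-O(d\ln d)}$, because one close neighbor removes about half of the cell.

## IV. Lower Tail Analysis of the Cell Volume

In this section, we first bound the volume in terms of the distances to the nearest BSs. Next, we compute the contribution of simplices. Based on these two steps, we obtain the lower tail, the shape of small cells and the idle probability.

### A. A Deterministic Volume Bound

At least $d+1$ neighbors are needed to enclose the origin, which suggests that $F(t)$ has order $t^{d+1}$. The following lemma ensures that thin cells do not change this order.

**Lemma 4.** Let $x_1,x_2,\dots$ be a locally finite set of at least $d+1$ nonzero points, listed by nondecreasing norm. The Voronoi cell of the origin with respect to these points has volume at least

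$$
\frac{|x_2|\,|x_3|\cdots|x_{d+1}|}{2^d\,d!}. \tag{5}
$$

*Proof:* Choose orthonormal vectors $e_d,e_{d-1},\dots,e_1$, in this order, so that $e_m$ is orthogonal to $x_1,\dots,x_{m-1}$. Each choice is subject to $d-1$ linear constraints and is therefore possible. Choose the signs so that $\langle e_m,x_m\rangle\le0$, and put $y_m=|x_{m+1}|e_m/2$.

For $j\le m$, we have $\langle y_m,x_j\rangle\le0$. For $j>m$, we have $\langle y_m,x_j\rangle\le|x_j|^2/2$. The cell thus contains the simplex with vertices $0,y_1,\dots,y_d$, whose volume is (5). ∎

### B. Contribution of Simplices

For $\mathbf x=(x_0,\dots,x_d)\in(\mathbb R^d)^{d+1}$, let

$$
T(\mathbf x)=\{y:\ \langle y,x_i\rangle\le|x_i|^2/2,\ \ i=0,\dots,d\},\qquad 
\mathcal D=\{\mathbf x:\ \operatorname{vol}T(\mathbf x)\le1\}.
$$

For unit vectors $\mathbf u=(u_0,\dots,u_d)$, let $\Delta_i=|\det(u_j)_{j\ne i}|$ and $\Pi(\mathbf u)=\prod_{i=0}^d\Delta_i$. We call $\mathbf u$ *enclosing* if the origin lies in the interior of its convex hull. Define

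$$
C_d=\frac{\big(2^{d+1}\pi^{(d-1)/2}\,d!\big)^{d+1}}{2^d\,(d+1)!\,(d^2+d)!}\ \prod_{j=2}^{d}\frac{\Gamma\big(\frac{d+1+j}{2}\big)}{\Gamma\big(\frac j2\big)}. \tag{6}
$$

**Lemma 5.** The Lebesgue measure of $\mathcal D$ is $(d+1)!\,C_d$. Moreover, if $\mathbf x$ is uniform on $\mathcal D$, then $T^*=T(\mathbf x)$ is a simplex, and the following three objects are independent:

1. its outer unit normals $\mathbf u$, whose density with respect to $\sigma^{d+1}$ is proportional to $\Pi(\mathbf u)\mathbf 1\{\mathbf u\text{ is enclosing}\}$;
2. the barycentric coordinates of the origin in $T^*$, which are Dirichlet$(d,\dots,d)$;
3. its volume, which has distribution function $s^{d+1}$ on $[0,1]$.

*Proof:* See Appendix E. ∎

### C. Lower Tail and Idle Probability

Based on Lemmas 4 and 5, we have the second main result.

**Theorem 3.** For every $d\ge1$, as $t\to0$,

$$
F(t)\sim C_d\,t^{d+1}. \tag{7}
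$$

Conditionally on $V\le t$, the rescaled cell $t^{-1/d}Z$ converges in total variation to the simplex $T^*$ of Lemma 5.

*Proof:* See Appendix F. ∎

The first values of (6) are

$$
C_1=2,\qquad C_2=\frac{8\pi^2}{45},\qquad C_3=\frac{8\pi^4}{1155}.
$$

The value $C_1=2$ agrees with the exact one-dimensional density $4te^{-2t}$. In the plane, a small cell is asymptotically a triangle whose angles have a density proportional to $\sin\alpha\sin\beta\sin\gamma$.

The monotonicity of the hazard rate allows us to differentiate (7).

**Corollary 3.** As $t\to0$, $f(t)\sim(d+1)C_dt^d$. For each fixed $n\ge0$, as $\mu\to\infty$,

$$
\Pr(L=n)\sim(d+1)\,C_d\,\frac{(n+d)!}{n!}\,\mu^{-(d+1)}. \tag{8}
$$

*Proof:* By (7), $\Lambda(t)\sim C_dt^{d+1}$. For $0<\eta<1$, convexity gives

$$
\frac{\Lambda(t)-\Lambda((1-\eta)t)}{\eta t}\le h(t)\le\frac{\Lambda((1+\eta)t)-\Lambda(t)}{\eta t}.
$$

Dividing by $t^d$ and letting first $t\to0$ and then $\eta\to0$ proves the first claim. Since also $f\le h\le2^d$, the ratio $f(t)/t^d$ is bounded on $(0,\infty)$. Dominated convergence in

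$$
\Pr(L=n)=\frac1\mu\int_0^\infty\frac{s^ne^{-s}}{n!}\,f(s/\mu)\,ds
$$

then gives (8). ∎

## V. Comparison with Gamma Approximations

In this section, we first compare the true distribution with the generalized Gamma family used in [3]–[6]. Then, we compare the idle probabilities.

### A. Comparison of the Volume Distribution

**Proposition 1.** For $d\ge2$, the density of $V$ is not of the form $Kt^{a-1}e^{-bt^c}$ for any $K,a,b,c>0$.

*Proof:* Theorem 3 forces $a=d+1$. Corollary 1 forces $c=1$ and $b=2^d$. The condition $\mathrm E[V]=1$ then becomes $d+1=2^d$, which fails for $d\ge2$. ∎

The fits do, however, have the correct hazard rate monotonicity. By Theorem 1 and Corollary 2, any conclusion that uses only an increasing hazard rate of the cell volume or of the load holds in the exact model.

### B. Comparison of the Idle Probability

A unit-mean Gamma law of shape $a$ gives the idle probability $(1+\mu/a)^{-a}$. Table I compares the fit $a=(3d+1)/2$ of [6] with Corollaries 1 and 3.

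**Table I. Exact asymptotics and the Gamma fit**

| | Exact, $d=2$ | Fit, $d=2$ | Exact, $d=3$ | Fit, $d=3$ |
|---|---|---|---|---|
| Exponent of $F(t)$ as $t\to0$ | $3$ | $3.5$ | $4$ | $5$ |
| $\Pr(L=0)$ as $\mu\to\infty$ | $\frac{16\pi^2}{15}\mu^{-3}$ | $3.5^{3.5}\mu^{-3.5}$ | $\frac{64\pi^4}{385}\mu^{-4}$ | $5^5\mu^{-5}$ |
| Limit of the hazard rate | $4$ | $3.5$ | $8$ | $5$ |

In the plane, the ratio of the true idle probability to the fitted one grows like $0.131\sqrt\mu$. The fit therefore underestimates the fraction of idle BSs by an unbounded factor under heavy load. This is compatible with its good accuracy at moderate load.

## VI. Conclusions

We studied the volume of the typical Poisson–Voronoi cell without fitting a distribution to it. Its survival function is log-concave in every dimension, and this property extends to the tagged cell, to other size functionals and to the load. Its density is not log-concave for $d\ge100$. Its lower tail is asymptotic to $C_dt^{d+1}$, with the explicit constant (6), and small cells converge to an explicit random simplex. In the plane, the idle probability consequently decays as the inverse cube of the number of users per BS.

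## Appendix

### A. Proof of Lemma 1

*1) Proof of i):* For $x\in\Phi$, let $j(x)$ be the index with $x/|x|\in A_{j(x)}$. The gauge functions of $Z$ and $Z_\delta$ are

$$
\|y\|_Z=\sup_{x\in\Phi}\frac{2\langle y,x/|x|\rangle}{|x|},\qquad 
\|y\|_{Z_\delta}=\sup_{x\in\Phi}\frac{2\langle y,u_{j(x)}\rangle}{|x|}.
$$

The second formula holds because, within each $A_j$, the nearest point imposes the strongest constraint.

Let $R=\min_{x\in\Phi}|x|$ and $D=\max_{y\in Z}|y|$. Both are almost surely positive and finite. The two gauges differ by at most

$$
2\delta|y|/R\le\eta\|y\|_Z,\qquad \eta=2\delta D/R.
$$

When $\eta<1$, it follows that

$$
(1+\eta)^{-1}Z\subset Z_\delta\subset(1-\eta)^{-1}Z.
$$

Monotonicity and homogeneity of $\Sigma$ now give i).

*2) Proof of ii):* Put $g(v)=\Sigma(K(v))$. Since $K(sv)=s^{1/d}K(v)$, we have $g(sv)=sg(v)$. Since $s\mapsto s^{1/d}$ is concave,

$$
K\big((1-\lambda)v+\lambda v'\big)\supset(1-\lambda)K(v)+\lambda K(v').
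$$

By (2), the set $\{g\ge1\}$ is therefore convex.

For any $v$ and $v'$, the point $(v+v')/(g(v)+g(v'))$ is a convex combination of $v/g(v)$ and $v'/g(v')$, both of which belong to this set. Hence $g(v+v')\ge g(v)+g(v')$. Together with homogeneity, this proves concavity.

### B. Proofs of Theorem 1 and Corollary 2

*1) Proof of Theorem 1:* Prékopa's theorem [18] states that if $H(t,v)\ge0$ is jointly log-concave, then $t\mapsto\int H(t,v)\,dv$ is log-concave.

Let $w(K)$ be either the constant $1$ or $\min\{\operatorname{vol}(K),M\}$, where $M>0$. By Lemma 1 ii), $w(K(v))$ is positive and concave in $v$. By the same lemma, the set

$$
\{(t,v):\ v\in(0,\infty)^m,\ \Sigma(K(v))>t\}
$$

is convex. The product of the indicator of this set, the function $w(K(v))$ and the exponential density of $\xi$ is thus jointly log-concave. Prékopa's theorem shows that

$$
S_\delta(t)=\mathrm E\big[w(Z_\delta)\mathbf 1\{\Sigma(Z_\delta)>t\}\big]
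$$

is log-concave.

By Lemma 1 i) and bounded convergence, $S_\delta(t)$ tends to $S(t)=\mathrm E[w(Z)\mathbf 1\{\Sigma(Z)>t\}]$ whenever $t$ is not an atom of $\Sigma(Z)$. Hence

$$
S\big((1-\lambda)s+\lambda t\big)\ge S(s)^{1-\lambda}S(t)^\lambda \tag{9}
$$

whenever none of the three arguments is an atom.

For arbitrary $s$ and $t$, shift all three arguments by $\eta>0$. There are only countably many atoms, so we can let $\eta\downarrow0$ while avoiding them. Right-continuity of $S$ then gives (9) in general.

The choice $w=1$ proves the claim for $Z$. For the other choice, let $M\to\infty$. By monotone convergence, $S(t)$ tends to $\mathrm E[V\mathbf 1\{\Sigma(Z)>t\}]=\Pr(\Sigma(Z_0)>t)$, and (9) is preserved.

*2) Proof of Corollary 2:* We use a standard argument from reliability theory (see [21] for background). Let $G_0=0$, and let $G_n$ be the $n$th arrival time of an independent unit-rate Poisson process. Then $\Pr(L\ge n)=\mathrm E[\bar F(G_n/\mu)]$. Consequently,

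$$
\frac{\Pr(L\ge n+1)}{\Pr(L\ge n)}=\int r\,d\nu_n,\qquad 
r(x)=\int_0^\infty\frac{\bar F((x+y)/\mu)}{\bar F(x/\mu)}\,e^{-y}\,dy,
$$

where $\nu_n$ is the law of $G_n$ weighted by $\bar F(x/\mu)$ and normalized.

The function $r$ is nonincreasing because $\bar F$ is log-concave. The measure $\nu_0$ is the point mass at zero. For $n\ge1$, the density of $\nu_{n+1}$ with respect to $\nu_n$ is proportional to $x$. The measures $\nu_n$ thus increase stochastically, and the displayed ratio is nonincreasing in $n$.

The proof for $L_0$ is the same, with the survival function of $\operatorname{vol}(Z_0)$ in place of $\bar F$.

### C. Proofs of Lemmas 2 and 3

*1) Proof of Lemma 2:* The Poincaré inequality for Poisson processes [22, Theorem 18.7] states that

$$
\operatorname{Var}(V)\le\int \mathrm E[(D_xV)^2]\,dx,
$$

where $D_xV$ is the change in $V$ caused by adding a point at $x$. Here

$$
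|D_xV|=\int\mathbf 1\{y\in Z\}\,\mathbf 1\{|y-x|<|y|\}\,dy.
$$

Let $c(s)=\sigma\{u:\langle u,e\rangle>s\}$ for a fixed unit vector $e$. Minkowski's inequality and the substitution $a=\kappa_d|y|^d$ give

$$
\mathrm E[(D_xV)^2]^{1/2}\le\int_0^\infty e^{-a/2}\,c\Big(\frac{|x|}{2(a/\kappa_d)^{1/d}}\Big)\,da.
$$

Applying Minkowski's inequality again, now in $L^2(dx)$, we obtain

$$
\operatorname{Var}(V)\le\Big(\int_0^\infty\sqrt a\,e^{-a/2}\,da\Big)^2\,2^dd\int_0^1c(s)^2s^{d-1}\,ds. \tag{10}
$$

The squared integral in (10) equals $2\pi$.

We bound $c(s)$ as in [23]. Consider the part of the unit ball lying in the cone over the cap.

- For $s\le1/\sqrt2$, it is contained in the ball of center $se$ and radius $\sqrt{1-s^2}$. Hence $c(s)\le(1-s^2)^{d/2}$, and $c(s)^2s^{d-1}\le(s(1-s^2))^{d-1}$.
- For $s\ge1/\sqrt2$, it is contained in the ball of center $e/(2s)$ and radius $1/(2s)$. Hence $c(s)\le(2s)^{-d}$, and $c(s)^2s^{d-1}\le(4s)^{-(d-1)}$.

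In both cases, $c(s)^2s^{d-1}\le(2/(3\sqrt3))^{d-1}$. Substituting this into (10) gives $\operatorname{Var}(V)\le\varepsilon_d^2$.

*2) Proof of Lemma 3:* Define $r$ by $\kappa_d(2r)^d=1/100$, and put $p=r/(5d)$. Let $Z'$ be the cell of the origin generated by the points of $\Phi$ outside the ball $B(0,2r)$. Then $B(0,r)\subset Z'$ and $\Pr(Z'\ne Z)\le1/100$. For $d\ge100$, we have $\varepsilon_d<10^{-4}$. Chebyshev's inequality therefore gives

$$
\Pr\big(\operatorname{vol}(Z')\le6/5\big)\ge1-\frac1{100}-25\varepsilon_d^2\ge\frac12.
$$

Independently of $Z'$, the ball $B(0,2p)$ contains a point of $\Phi$ with probability

$$
1-\exp\big(-(5d)^{-d}/100\big)\ge(5d)^{-d}/200.
$$

On this event, the direction $u$ of the nearest point is uniform and independent of $Z'$. By the symmetry $u\mapsto-u$, with conditional probability at least $1/2$,

$$
\operatorname{vol}\big(Z'\cap\{\langle y,u\rangle\le0\}\big)\le\tfrac12\operatorname{vol}(Z').
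$$

We also have $Z\subset Z'\cap\{\langle y,u\rangle\le p\}$. The homothety with center $-ru\in Z'$ and ratio $r/(r+p)$ maps the latter set into $Z'\cap\{\langle y,u\rangle\le0\}$. When all three events occur,

$$
V\le\Big(1+\frac1{5d}\Big)^d\cdot\frac35\le\frac35e^{1/5}<\frac34.
$$

They occur together with probability at least $(5d)^{-d}/800$.

### D. Proof of Theorem 2

Write $\varepsilon=\varepsilon_d$. By Lemma 2 and Cantelli's inequality,

$$
F(1-2\varepsilon)\le1/5,\qquad \bar F(1+2\varepsilon)\le1/5.
$$

*1) Proof of i):* The concave function $\ln\bar F$ decreases by at least $\ln4$ on $[1-2\varepsilon,1+2\varepsilon]$. Its slope to the right of this interval is therefore at most $-(\ln4)/(4\varepsilon)$. For $x\ge2\varepsilon$,

$$
\bar F(1+x)\le\frac15\,4^{-(x-2\varepsilon)/(4\varepsilon)}\le2^{-x/(2\varepsilon)}.
$$

*2) Proof of ii):* Suppose that $F$ is log-concave. The same argument, applied to the left of the interval with $x=1/4$, gives $F(3/4)\le2^{-1/(8\varepsilon)}$. By Lemma 3,

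$$
\frac{\ln2}{8\varepsilon_d}\le d\ln(5d)+\ln800. \tag{11}
$$

At $d=100$, the left side exceeds $1000$ and the right side is below $630$. When $d\ge100$ is increased by one, the left side grows by a factor greater than $1.13$, and the right side by a factor less than $1.02$. Thus (11) is false for every $d\ge100$.

Finally, by Prékopa's theorem, a log-concave density would have a log-concave distribution function.

### E. Proof of Lemma 5

*1) Change of variables:* Write $x_i=2p_iu_i$, so that

$$
dx_i=2^dd\,\kappa_d\,p_i^{d-1}\,dp_i\,\sigma(du_i),\qquad T(\mathbf x)=\{y:\ \langle y,u_i\rangle\le p_i,\ \ i=0,\dots,d\}.
$$

Outside a null set, all $\Delta_i$ are positive. The set $T(\mathbf x)$ has the origin in its interior, so it has finite volume if and only if it is bounded. This happens exactly when $\mathbf u$ is enclosing. In that case, Cramer's rule gives $\sum_i\Delta_iu_i=0$.

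Put $q_i=\Delta_ip_i$ and $q=\sum_iq_i$. The functions $z_i(y)=\Delta_i(p_i-\langle y,u_i\rangle)$ sum to $q$, and $T(\mathbf x)=\{y:z_i(y)\ge0\text{ for all }i\}$. The map $y\mapsto(z_1,\dots,z_d)$ has Jacobian $\Delta_0\Delta_1\cdots\Delta_d=\Pi$. Therefore

$$
\operatorname{vol}T(\mathbf x)=\frac{q^d}{d!\,\Pi}, \tag{12}
$$

and the barycentric coordinates of the origin are $\beta_i=q_i/q$.

Let $s$ denote the volume in (12), and let $d\beta=d\beta_1\cdots d\beta_d$. Then

$$
\prod_ip_i^{d-1}dp_i=\Pi^{-d}q^{d(d+1)-1}\,dq\,\prod_i\beta_i^{d-1}\,d\beta
=\frac{(d!)^{d+1}}{d}\,\Pi\,s^d\,ds\,\prod_i\beta_i^{d-1}\,d\beta. \tag{13}
$$

This product form proves the three distributional claims and their independence.

The integral of $\prod_i\beta_i^{d-1}$ over the simplex is $((d-1)!)^{d+1}/(d^2+d-1)!$. Integrating (13) over $s\in[0,1]$ and over $\beta$ gives

$$
|\mathcal D|=\frac{\big(2^d\kappa_d(d!)^2\big)^{d+1}}{(d^2+d)!}\,\mathrm E\big[\Pi(\mathbf u)\mathbf 1\{\mathbf u\text{ is enclosing}\}\big], \tag{14}
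$$

where the $u_i$ are independent and uniform.

Changing the sign of any $u_i$ preserves both $\Pi$ and the law of $\mathbf u$. Almost surely, exactly two of the $2^{d+1}$ sign choices are enclosing, as in Wendel's argument [24]. The expectation in (14) is thus $2^{-d}\mathrm E[\Pi(\mathbf u)]$.

*2) Computation of $\mathrm E[\Pi(\mathbf u)]$:* We use the Gaussian method for random determinants (cf. [25]). Let $G$ be a $d\times(d+1)$ matrix of independent standard normal entries, and let $\Pi(G)$ be the product of the absolute values of its maximal minors. Recall that a chi variable with $j$ degrees of freedom satisfies

$$
\mathrm E[\chi_j^k]=2^{k/2}\,\Gamma\big(\tfrac{j+k}2\big)\big/\Gamma\big(\tfrac j2\big).
$$

Each column of $G$ occurs in $d$ minors, and its length is independent of its direction. Hence

$$
\mathrm E[\Pi(G)]=\big(\mathrm E[\chi_d^d]\big)^{d+1}\,\mathrm E[\Pi(\mathbf u)]. \tag{15}
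$$

On the other hand, the vector of signed maximal minors has length $\det(GG^{\mathsf T})^{1/2}$ by the Cauchy–Binet formula. Gram–Schmidt orthogonalization of the rows shows that this length is distributed as a product of independent variables $\chi_2\chi_3\cdots\chi_{d+1}$. By invariance under right multiplication by rotations, the direction $\omega$ of this vector is uniform on the unit sphere of $\mathbb R^{d+1}$ and independent of the length.

The polar decomposition of a standard normal vector gives

$$
\mathrm E\Big[\prod_i|\omega_i|\Big]=\frac{(2/\pi)^{(d+1)/2}}{\mathrm E[\chi_{d+1}^{d+1}]}.
$$

Therefore

$$
\mathrm E[\Pi(G)]=(2/\pi)^{(d+1)/2}\prod_{j=2}^{d}\mathrm E[\chi_j^{d+1}]. \tag{16}
$$

Equating (15) and (16), we obtain

$$
\mathrm E[\Pi(\mathbf u)]=\Big(\frac{\Gamma(d/2)}{\sqrt\pi\,(d-1)!}\Big)^{d+1}\prod_{j=2}^{d}\frac{\Gamma\big(\frac{d+1+j}2\big)}{\Gamma\big(\frac j2\big)}.
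$$

Substituting this into (14) and using $\kappa_d\Gamma(d/2)=2\pi^{d/2}/d$ gives $|\mathcal D|=(d+1)!\,C_d$.

### F. Proof of Theorem 3

*1) Rescaling:* The process $t^{-1/d}\Phi$ has intensity $t$. Let $\mathbf X_t$ consist of its $d+1$ points nearest to the origin, in a uniformly random order. With $\rho(\mathbf x)=\max_i|x_i|$, the density of $\mathbf X_t$ is

$$
\frac{t^{d+1}}{(d+1)!}\,e^{-t\kappa_d\rho(\mathbf x)^d}.
$$

Given $\mathbf X_t=\mathbf x$, the remaining points form a Poisson process of intensity $t$ outside $B(0,\rho(\mathbf x))$. Let $W_t$ be the cell of the origin generated by these remaining points. Then $t^{-1/d}Z=T(\mathbf x)\cap W_t$, and

$$
\frac{F(t)}{t^{d+1}}=\frac1{(d+1)!}\int\psi_t(\mathbf x)\,d\mathbf x,\qquad 
\psi_t(\mathbf x)=e^{-t\kappa_d\rho(\mathbf x)^d}\Pr\big(\operatorname{vol}(T(\mathbf x)\cap W_t)\le1\big). \tag{17}
$$

*2) Pointwise limit:* For every fixed $R$,

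$$
\Pr\big(B(0,R)\subset W_t\big)\ge e^{-t\kappa_d(2R)^d}\to1. \tag{18}
$$

If $\mathbf x\in\mathcal D$, the probability in (17) equals $1$. If $\mathbf x\notin\mathcal D$, then $\operatorname{vol}(T(\mathbf x)\cap B(0,R))>1$ for some $R$, so that probability tends to $0$ by (18). Thus $\psi_t\to\mathbf 1_{\mathcal D}$ pointwise.

*3) Domination:* Let $a_1\le\dots\le a_{d+1}$ be the ordered values of $\kappa_d|x_i|^d$. By Lemma 4, $\psi_t$ vanishes unless $a_2a_3\cdots a_{d+1}\le b$, where $b=(2^dd!\,\kappa_d)^d$. The Lebesgue measure of this set of $\mathbf x$, divided by $(d+1)!$, is

$$
\int_{0<a_2<\dots<a_{d+1}}a_2\,\mathbf 1\{a_2\cdots a_{d+1}\le b\}\,da_2\cdots da_{d+1}.
$$

Substitute $a_j=a_2c_j$ for $j\ge3$, and keep only the constraints $c_j\ge1$. Integrating over $a_2$ bounds this quantity by

$$
\frac{b^{1+1/d}}{d+1}\prod_{j=3}^{d+1}\int_1^\infty c_j^{-1-1/d}\,dc_j=\frac{b^{1+1/d}\,d^{d-1}}{d+1}<\infty.
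$$

Since $0\le\psi_t\le1$, dominated convergence gives $\psi_t\to\mathbf 1_{\mathcal D}$ in $L^1$. Together with (17) and Lemma 5, this proves (7).

*4) Limit shape:* The conditional density of $\mathbf X_t$ given $V\le t$ is $\psi_t/\int\psi_t$. It therefore converges in $L^1$ to the uniform density on $\mathcal D$.

For $\mathbf x\in\mathcal D$, the simplex $T(\mathbf x)$ is bounded, so (18) gives $\Pr(T(\mathbf x)\subset W_t)\to1$. Applying dominated convergence on $\mathcal D$ once more,

$$
\Pr\big(t^{-1/d}Z=T(\mathbf X_t)\ \big|\ V\le t\big)\to1.
$$

These two facts prove convergence in total variation to $T^*$.
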